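\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The H\"older Range of the Triangle Operator]{The Sharp H\"older Range of the Triangle Averaging Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the bilinear operator that averages over unit equilateral triangles in $\R^d$. For $d\geq 6$ and for $d=2$ we find all $p,q\in[1,\infty]$, endpoints included, for which $T$ maps $L^p\times L^q$ into $L^r$ with $1/r=1/p+1/q$. In particular, for $d\geq6$ it maps $L^p\times L^p$ into $L^{p/2}$ if and only if $p\geq\frac{d+2}{d+1}$. We determine the range up to one point for $d=5$ and up to its boundary for $d=4$, and we enlarge the known range for $d=3$. The conjecture of Palsson and Sovine that all $p,q\in[1,\infty]$ are allowed is false in every dimension.
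\end{abstract}

\maketitle

\section{Introduction}

Averages over curved submanifolds improve integrability. The model case is the average $Af(x)$ of $f$ over the unit sphere centered at $x\in\R^d$, which maps $L^{(d+1)/d}$ into $L^{d+1}$ by work of Strichartz \cite{Str} and Littman \cite{Lit}. Questions about point configurations lead to multilinear averages. In their work on triangles determined by planar sets, Greenleaf and Iosevich \cite{GI} introduced the case $d=2$ of the operator
\[
T(f,g)(x)=\int_M f(x-u)g(x-v)\,d\mu(u,v),\qquad
M=\{(u,v)\in\R^{2d}:|u|=|v|=|u-v|=1\},
\]
where $\mu$ is the $O(d)$-invariant probability measure on $M$. Greenleaf, Iosevich, Krause, and Liu \cite{GIKL} found the sharp planar estimates with Banach target spaces, and Cook, Lyall, and Magyar \cite{CLM} treated maximal averages over simplices.

Let $\cR_d$ be the set of $(1/p,1/q)\in[0,1]^2$ such that
\[
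T\colon L^p(\R^d)\times L^q(\R^d)\to L^r(\R^d),\qquad \frac1r=\frac1p+\frac1q .
\]
It contains the Banach range $1/p+1/q\leq1$ by Minkowski's inequality. Palsson and Sovine \cite{PS} went beyond that range. Their main theorem, in the preprint version, gives for $d\geq7$ the quadrilateral with vertices $(0,0)$, $(1,0)$, $(0,1)$, $(1/p_d,1/p_d)$, where $p_d=\frac{19d-4}{11d-12}$. They conjectured that $T$ is bounded on $L^p\times L^q$ for all $p,q\in[1,\infty]$. Iosevich, Palsson, and Sovine \cite{IPS} lowered $p_d$ to $\frac{d+1}{d}$ for all $d\geq2$, and showed that this is the limit of estimates into $L^1$. Most recently, Iosevich, Palsson, and Pham \cite{IPP} proved new $L^p$-improving bounds with $r>1$. These do not enlarge the quadrilateral of \cite{IPS}, which to our knowledge is the largest known subset of $\cR_d$.

For $d\geq4$ let $\cP_d$ be the set of $(1/p,1/q)\in[0,1]^2$ that satisfy
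\begin{equation}\label{eq:poly}
\frac{d-1}{p}+\frac1q\leq d-\frac12,\qquad\qquad \frac{d-1}{p}+\frac3q\leq d+1,
\end{equation}
and the same two inequalities with $p$ and $q$ exchanged. It is the convex hull of $(0,0)$, $(1,0)$,
\[
\mathbf a=\Big(1,\frac12\Big),\qquad \mathbf b=\Big(\frac{4d-5}{4d-4},\frac34\Big),\qquad \mathbf c=\Big(\frac{d+1}{d+2},\frac{d+1}{d+2}\Big),
\]
and their reflections in the diagonal. Let $\cP_d^*$ be obtained from $\cP_d$ by deleting $\mathbf b$, the points $(1,1/q)$ with $q<\infty$, and the reflections of these points. We prove the following.

\begin{theorem}\label{thm:main}
If $d\geq6$, then $\cR_d=\cP_d^*$. If $(1/p,1/q)\in[0,1]^2\setminus\cP_d^*$, then $T$ is not bounded from $L^p\times L^q$ into $L^r$ for any $r>0$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5]
\fill[gray!15] (0,0)--(1,0)--(1,.5)--(.95,.75)--(.875,.875)--(.75,.95)--(.5,1)--(0,1)--cycle;
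\draw[->] (-.05,0)--(1.15,0) node[right]{$\frac1p$};
\draw[->] (0,-.05)--(0,1.12) node[left]{$\frac1q$};
\draw[thick] (1,.5)--(.95,.75)--(.875,.875)--(.75,.95)--(.5,1);
\draw[thick,dashed] (1,0)--(1,.5) (0,1)--(.5,1);
\draw[dotted] (1,0)--(.857,.857)--(0,1);
\foreach \x/\y in {1/.5,.95/.75,.75/.95,.5/1} \draw[fill=white] (\x,\y) circle (.011);
\foreach \x/\y in {1/0,0/1,.875/.875} \fill (\x,\y) circle (.011);
\node[right] at (1,.5){$\mathbf a$};
\node[right] at (.95,.75){$\mathbf b$};
\node[above right] at (.875,.875){$\mathbf c$};
\node[below] at (1,0){\small$(1,0)$};
\node[left] at (0,1){\small$(0,1)$};
\end{tikzpicture}
\caption{The set $\cR_6$. Dashed segments and open circles are excluded. The dotted lines bound the region of \cite{IPS}.}
\end{figure}

\begin{theorem}\label{thm:low}
In lower dimensions the following hold.
\begin{enumerate}
\item[(a)] $\cP_5^*\setminus\{\mathbf c\}\subseteq\cR_5\subseteq\cP_5^*$.
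\item[(b)] $\cR_4$ contains the interior of $\cP_4$ and is contained in $\cP_4^*$.
\item[(c)] $\cR_3$ contains the interior of the convex hull of $(0,0)$, $(1,0)$, $(1,\frac12)$, $(\frac67,\frac57)$ and their reflections. It is contained in the convex hull of $(0,0)$, $(1,0)$, $(1,\frac12)$, $(\frac56,\frac56)$ and their reflections.
\item[(d)] $\cR_2=[0,1)^2\cup\{(1,0),(0,1)\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide the point $p=q=7/6$ for $d=5$, the boundary segments given by \eqref{eq:poly} for $d=4$, or the gap in (c). On the diagonal, (c) places the critical exponent for $d=3$ between $6/5$ and $14/11$. The earlier upper bound was $4/3$.
\end{remark}

\subsection*{Novel contributions of this work:}
We prove an inequality for four-cycles of unit distances by reducing it, through an inversion, to the Radon transform in $\R^{d-1}$. It has the exponent $d+2$ in place of the classical $d+1$, with a loss when the diagonals of the cycle are short. We then show that short diagonals confine the third vertex of the triangle to a small set, and for $r<1$ this pays for the loss. We also prove a weak $L^4$ bound for spherical averages of one-dimensional densities, and we give two examples that account for all of the necessary conditions.

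\subsection*{Overview of results:}
Section \ref{sec:meas} contains the geometric estimates, and Section \ref{sec:ent} turns them into inequalities for the entropy of a random triangle. Section \ref{sec:bounds} proves boundedness on the edges $\mathbf{cb}$ and $\mathbf{ba}$, and Section \ref{sec:int} fills in the polygon. The examples are in Section \ref{sec:ex}, and dimensions $2$, $3$, $4$ are treated in Section \ref{sec:low}.

Several of our tools are borrowed. The duality between norm and entropy inequalities is that of Carlen and Cordero-Erausquin \cite{CC}. Conditionally independent copies are a standard way to count subgraphs \cite{Sz}, and they are applied to Frostman measures in \cite{IPQSX}. Counting several neighbors of one point is the inflation method of Christ \cite{Ch}, which Stovall \cite{St} used for the sphere. Intersections of three unit spheres are also used by Chang, Dosidis, and Kim \cite{CDK}. Our first example refines the Lenz configuration of two orthogonal circles \cite{Er}. The second is a Venetian blind construction as in \cite{Fa}; see \cite{BCSS} for a Kakeya example for a related maximal operator.

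Constants may depend on $d$, on the exponents, and on auxiliary parameters such as $\eps$.

\section{Describing the Measures}\label{sec:meas}

Let $d\sigma_y(z)=c_d\,\delta(|z-y|^2-1)\,dz$ be the uniform probability measure on the unit sphere about $y$. We give the set of unit triangles $(x,y,z)=(x,x-u,x-v)$ the measure $dx\,d\mu(u,v)$. This measure is symmetric in the three vertices. Its $(y,z)$-marginal is $d\sigma_y(z)\,dy$, and given two vertices the third is uniformly distributed over its possible positions. In particular,
\begin{equation}\label{eq:L1}
\|T(f,g)\|_1=\langle Af,g\rangle\qquad (f,g\geq0).
\end{equation}
Unit spheres whose centers satisfy $|y-z|=1$ meet transversally. Hence for $0<\ell,\ell'\lesssim1$,
\begin{equation}\label{eq:shell}
\big|\{x:\ ||x-y|-1|\leq\ell,\ ||x-z|-1|\leq\ell'\}\big|\lesssim \ell\ell'.
\end{equation}

For $2\leq n\leq d$ put $d\sigma_{y_1\dots y_n}(z)=c_d^n\prod_{l}\delta(|z-y_l|^2-1)\,dz$. By the coarea formula,
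\begin{equation}\label{eq:coarea}
d\sigma_z(y_1)\cdots d\sigma_z(y_n)\,dz=d\sigma_{y_1\dots y_n}(z)\,dy_1\cdots dy_n .
\end{equation}
Let $\varrho$ and $\mathcal V$ be the circumradius and the $(n-1)$-dimensional volume of the simplex $y_1\dots y_n$. Subtracting the first of the equations $|z-y_l|^2=1$ from the others leaves $n-1$ affine equations, with Jacobian a constant times $\mathcal V$. So $\sigma_{y_1\dots y_n}$ vanishes if $\varrho>1$. If $\varrho<1$, it is a uniform measure on a $(d-n)$-sphere of radius $\varkappa=(1-\varrho^2)^{1/2}$, with total mass $C\varkappa^{d-n-1}/\mathcal V$.

\begin{lemma}\label{lem:spheres}
Let $z'\in\R^d$. If $d\geq4$, or if $d=3$ and $|y-y'|\leq1$, then
\[
\int|z-z'|^{-\theta}\,d\sigma_{yy'}(z)\lesssim\frac1{|y-y'|}\qquad(0\leq\theta<1).
\]
If $d\geq4$, then
\[
\int|z-z'|^{-\theta}\,d\sigma_{yy'y''}(z)\lesssim\frac1{|y-y'||y-y''||y'-y''|}\qquad(0\leq\theta\leq d-4).
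\]
\end{lemma}

\begin{proof}
For $\theta<d-n$, the mean of $|z-z'|^{-\theta}$ over a $(d-n)$-sphere of radius $\varkappa$ is $O(\varkappa^{-\theta})$. In each case the hypotheses give $\varkappa^{d-n-1-\theta}\lesssim1$. For $n=3$ we also use that the product of the sides of a triangle is $4\varrho\mathcal V\leq4\mathcal V$.
\end{proof}

We will need the theorem of Oberlin and Stein \cite{OS} that, for $n\geq2$, the Radon transform maps $L^{(n+1)/n}(\R^n)$ into $L^{n+1}(S^{n-1}\times\R)$. Writing hyperplanes as $\{\xi:\xi\cdot\eta=1\}$ and using polar coordinates in $\eta$ puts it in the form
\begin{equation}\label{eq:radon}
\iint_{\R^n\times\R^n}\phi(\xi)\psi(\eta)\,\delta(\xi\cdot\eta-1)\,d\xi\,d\eta\lesssim\|\phi\|_{\frac{n+1}n}\|\psi\|_{\frac{n+1}n}.
\end{equation}

\begin{lemma}\label{lem:cycle}
Let $d\geq3$ and $|y-z|=1$. If $F$ and $G$ are probability densities with respect to $\sigma_z$ and $\sigma_y$, respectively, then
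\[
\iint\big(F(y')G(z')\big)^{\frac{d-1}d}\big(|y-y'||z-z'|\big)^{\frac2d}\,d\sigma_{yy'}(z')\,d\sigma_z(y')\leq C .
\]
\end{lemma}

\begin{proof}
Put $u=y'-y$, $v=z'-z$, and $\omega=z-y$. The equations $|y'-z|=|z'-y|=1$ say that $|u|^2=2u\cdot\omega$ and $|v|^2=-2v\cdot\omega$. We can therefore define stereographic coordinates $\xi,\eta\in\omega^\perp$ by
\[
\frac{2u}{|u|^2}=\omega+\xi,\qquad\frac{2v}{|v|^2}=-\omega+\eta .
\]
In these coordinates $d\sigma_z(y')=c|u|^{2d-2}d\xi$, $d\sigma_y(z')=c|v|^{2d-2}d\eta$, and
\[
|y'-z'|^2-1=-2u\cdot v=-\tfrac12|u|^2|v|^2(\xi\cdot\eta-1).
\]
It follows that
\begin{equation}\label{eq:cyclemeasure}
d\sigma_{yy'}(z')\,d\sigma_z(y')=C\,(|u||v|)^{2d-4}\,\delta(\xi\cdot\eta-1)\,d\xi\,d\eta .
\end{equation}
Since $2d-4+\frac2d=(2d-2)\frac{d-1}d$, the lemma is \eqref{eq:radon} with $n=d-1$, $\phi=(|u|^{2d-2}F)^{(d-1)/d}$, and $\psi=(|v|^{2d-2}G)^{(d-1)/d}$.
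\end{proof}

\section{Estimating the Entropy of a Random Triangle}\label{sec:ent}

In this section $d\geq3$. We write $H$ for Shannon entropy and $I$ for mutual information. If $U$ has density $p_U$ with respect to a reference measure, we put $h(U)=-\E\log p_U(U)$. Jensen's inequality gives Gibbs' inequality
\begin{equation}\label{eq:gibbs}
h(U)+\E\log\phi(U)\leq\log\int\phi\qquad(\phi\geq0),
\end{equation}
which we also apply to conditional laws. For a random variable $j$ with values in the nonnegative integers it yields
\begin{equation}\label{eq:int}
H(j)\leq\eps\,\E j+C_\eps .
\end{equation}
If $W$ is discrete with finite entropy, then $I(W;U)\leq I(U;U')+I(W;U\mid U')$. This gives a known inequality (see \cite{HRSV}):
\begin{equation}\label{eq:common}
H(W)\leq H(W\mid U)+H(W\mid U')+I(U;U').
\end{equation}

A random unit triangle $(X,Y,Z)$ is \emph{admissible} if it has a bounded, compactly supported density with respect to $dx\,d\mu$. When $d=3$ we also require that $Z-Y$ lie in a set of diameter at most $1$. The reference measure is Lebesgue measure for a single vertex and $d\sigma_y(z)\,dy$ for $(Y,Z)$. For a point conditioned on some of its neighbors, it is the corresponding measure $\sigma_y$, $\sigma_{yy'}$, or $\sigma_{yy'y''}$. The chain rule then holds by \eqref{eq:coarea}. The quantities
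\[
D_X=-h(X),\qquad D_Y=-h(Y),\qquad D_Z=-h(Z),\qquad\ex=h(Y,Z)-h(Y)-h(Z)
\]
are finite, and $h(Y\mid Z)=\ex-D_Y$, $h(Z\mid Y)=\ex-D_Z$. From now on we write
\[
\alpha=1-\frac1p,\qquad\beta=1-\frac1q,\qquad\gamma=\frac1r-1,
\]
so that H\"older scaling means $\alpha+\beta+\gamma=1$. An estimate for $T$ is \emph{local} if it is asserted only for $f$ supported in $[0,1)^d$, in which case we may take $g$ supported in $[-1,2)^d$.

\begin{lemma}\label{lem:dual}
Let $\alpha,\beta\in[0,1)$ and $\gamma\geq0$. Suppose that
\[
\ex\leq\alpha D_Y+\beta D_Z+\gamma D_X+C
\]
for all admissible triangles. Then $\|T(f,g)\|_r\lesssim\|f\|_p\|g\|_q$. If the hypothesis holds for admissible triangles in $[-1,2]^d$, then the estimate holds locally.
\end{lemma}

\begin{proof}
We may take $f,g$ nonnegative, bounded, and compactly supported. Put $\tau=T(f,g)$ and $N^r=\int_{\{\tau>\eta\}}\tau^r$, where $\eta>0$, and assume $N>0$. Give $(X,Y,Z)$ the density $N^{-r}f(y)g(z)\tau(x)^{r-1}\one_{\{\tau(x)>\eta\}}$. Then $X$ has density $N^{-r}\tau^r\one_{\{\tau>\eta\}}$, and so
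\[
\log N=h(X,Y,Z)+\gamma h(X)+\E\log f(Y)+\E\log g(Z).
\]
By \eqref{eq:gibbs} we have $h(X,Y,Z)\leq h(Y,Z)$ and $\E\log f(Y)\leq\log\|f\|_p+D_Y/p$, and similarly for $g$. Hence
\[
\log N\leq\log(\|f\|_p\|g\|_q)+\ex-\alpha D_Y-\beta D_Z-\gamma D_X .
\]
Now let $\eta\to0$. When $d=3$, first split $T$ into finitely many pieces according to the position of $z-y$, and argue in this way for each piece.
\end{proof}

\subsection*{Stars and four-cycles}
Fix an admissible triangle. Given $(X,Y,Z)$, draw $Y'$ and $Y''$ independently from the law of $Y$ given $Z$. Given all of these, draw $Z'$ from the law of $Z$ given $(Y,Y')$. The law of $(Y,Y',Z,Z')$ is invariant under $Y\leftrightarrow Y'$ and under $Z\leftrightarrow Z'$. Define the nonnegative numbers
\[
s=\E\log\frac2{|Y-Y'|},\qquad t=\E\log\frac2{|Z-Z'|},\qquad i=I(Y;Y'),\qquad m=I(Z;Z'\mid Y).
\]

\begin{proposition}\label{prop:ent}
These four numbers are finite, and
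\begin{align}
s&\leq D_Y-\ex+C,\label{E1}\\
2\ex&\leq D_Z+s-\theta t-i+C_\theta&&(0\leq\theta<1),\label{E2}\\
3\ex&\leq D_Z+3s-(d-4)t-2i+C&&(d\geq4),\label{E3}\\
(d+2)\ex&\leq D_Y+D_Z+2s+2t-di-(d-1)m+C.\label{E4}
\end{align}
\end{proposition}

\begin{proof}
We have $h(Y'\mid Y,Z)=\ex-D_Y$. Since $\int|y'-Y|^{-1}d\sigma_Z(y')\leq C$, Gibbs' inequality gives \eqref{E1}. In particular $s$ is finite.

Next, $h(Y,Y',Z)=2\ex-2D_Y-D_Z$ and $h(Y,Y')=-2D_Y-i$, so
\[
h(Z\mid Y,Y')=2\ex-D_Z+i .
\]
Conditioning also on $Z'$ does not change the conditional law of $Z$. Thus \eqref{eq:gibbs} with $\phi(z)=|z-Z'|^{-\theta}$ and Lemma \ref{lem:spheres} bound the left side by $s-\theta t+C$. This proves \eqref{E2} and shows that $i$ and $t$ are finite.

In the same way, $h(Y,Y',Y'')\leq h(Y)+2h(Y'\mid Y)=-3D_Y-2i$ gives
\[
h(Z\mid Y,Y',Y'')\geq3\ex-D_Z+2i .
\]
Again we may condition on $Z'$. Lemma \ref{lem:spheres} with $\theta=d-4$ bounds the left side by $3s-(d-4)t+C$, which proves \eqref{E3}.

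Finally, condition on $(Y,Z)=(y,z)$. The pair $(Y',Z')$ has a density with respect to the measure \eqref{eq:cyclemeasure}, and
\[
h(Y',Z'\mid Y,Z)=h(Y'\mid Z)+h(Z'\mid Y,Y')=3\ex-D_Y-D_Z+i .
\]
By \eqref{eq:cyclemeasure}, its marginals have densities $F$ and $G$ with respect to $\sigma_z$ and $\sigma_y$. Their mean entropies are $\ex-D_Y$ and $h(Z'\mid Y)-m=\ex-D_Z-m$. Applying \eqref{eq:gibbs} with the integrand of Lemma \ref{lem:cycle} gives
\[
3\ex-D_Y-D_Z+i\leq\frac{d-1}d\,(2\ex-D_Y-D_Z-m)+\frac2d\,(s+t)+C .
\]
So $m$ is finite, and multiplying by $d$ gives \eqref{E4}.
\end{proof}

\subsection*{Locating the third vertex}
Let $j=\lfloor\log_2(2/|Y-Y'|)\rfloor$ and $k=\lfloor\log_2(2/|Z-Z'|)\rfloor$. Let $V$ be the dyadic cube of side $2^{-j}$ containing $Y$, and let $W$ be the dyadic cube of side $2^{-k}$ containing $Z$. Both have finite entropy. The pair $(Y,j)$ determines $V$, and $(Y',j)$ determines it up to $O(1)$ choices. The analogous statement holds for $W$. Hence \eqref{eq:common}, and the same inequality conditioned on $Y$, give
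\begin{equation}\label{eq:VW}
H(V)\leq i+2H(j)+C,\qquad H(W\mid Y')=H(W\mid Y)\leq m+2H(k)+C .
\end{equation}

\begin{proposition}\label{prop:X}
For every $\eps>0$,
\begin{align}
(1-\eps)s&\leq D_X+i+C_\eps,\label{X1}\\
(1-\eps)(s+t)&\leq D_X+i+2m+C_\eps.\label{X2}
\end{align}
If $Z$ lies in a fixed cube of side $\ell\leq1$, then $\log(1/\ell)$ may be added to the left side of \eqref{X1}.
\end{proposition}

\begin{proof}
Given $V$, the point $X$ lies in a spherical shell of measure $O(2^{-j})$. By \eqref{eq:shell} this improves to $O(2^{-j}\ell)$ under the additional hypothesis. Since $h(X)\leq h(X\mid V)+H(V)$, both forms of \eqref{X1} follow from \eqref{eq:VW} and \eqref{eq:int}. Similarly, \eqref{eq:shell} gives $h(X\mid V,W)\leq-s-t+C$, while \eqref{eq:common} and \eqref{eq:VW} give
\[
H(V,W)\leq H(V,W\mid Y)+H(V,W\mid Y')+i\leq i+2m+2H(j)+4H(k)+C .
\]
Another use of \eqref{eq:int} proves \eqref{X2}.
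\end{proof}

\section{$L^p\times L^q\to L^r$ Bounds on the Boundary}\label{sec:bounds}

In this section $d\geq5$.

\subsection*{The edge from $\mathbf c$ to $\mathbf b$}

\begin{proposition}\label{prop:cb}
The open segment from $\mathbf c$ to $\mathbf b$ lies in $\cR_d$. If $d\geq6$, then so does $\mathbf c$.
\end{proposition}

\begin{proof}
Let $0\leq\lambda<d-2$, with $\lambda>0$ if $d=5$. Adding $\lambda$ times \eqref{E3} to \eqref{E4} gives
\begin{align}
(d+2+3\lambda)\ex\leq{}& D_Y+(1+\lambda)D_Z+(2+3\lambda)s+\big(2-(d-4)\lambda\big)t\notag\\
&-(d+2\lambda)i-(d-1)m+C .\label{eq:lambda}
\end{align}
Put $\kappa=5/2$ if $d\geq6$ and $\kappa=2$ if $d=5$. Adding $\kappa$ times \eqref{X2} to $d+2\lambda-\kappa$ times \eqref{X1} gives
\[
(1-\eps)\big((d+2\lambda)s+\kappa t\big)\leq(d+2\lambda)(D_X+i)+2\kappa m+C_\eps .
\]
We have $2+3\lambda<d+2\lambda$, $2-(d-4)\lambda<\kappa$, and $2\kappa\leq d-1$. Taking $\eps$ small, we conclude that
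\[
(d+2+3\lambda)\ex\leq D_Y+(1+\lambda)D_Z+(d+2\lambda)D_X+C .
\]
Lemma \ref{lem:dual} now applies with $(\alpha,\beta,\gamma)=(1,\,1+\lambda,\,d+2\lambda)/(d+2+3\lambda)$, and these numbers add up to $1$. The values $\lambda=0$ and $\lambda=d-2$ correspond to $\mathbf c$ and $\mathbf b$.
\end{proof}

\subsection*{A weak $L^4$ bound}
Call a bounded integrable function $\nu\geq0$ \emph{one-dimensional} if $\int_B\nu$ is at most the radius of $B$, for every ball $B$.

\begin{lemma}\label{lem:weak}
If $\nu$ is one-dimensional and $\nu\leq\rho^{1-d}$, then for every $K>0$,
\[
|\{A\nu>K\}|\lesssim\rho^{-1}K^{-4}\|\nu\|_1 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is supported in a cube of side $R$, and put $F=\{A\nu>K\}$. We claim that
\begin{equation}\label{eq:narrow}
K^{d+8}|F|^3\lesssim\rho^{1-d}R^{d-4}\|\nu\|_1^3 .
\end{equation}
Assume $|F|>0$. Choose $Z$ uniformly in $F$, then $Y$ with law $\nu\,d\sigma_Z/A\nu(Z)$, and then the third vertex $X$ uniformly. This triangle is admissible. With $\Delta=D_Y-\E\log\nu(Y)$ we have
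\[
\ex\geq\Delta+\log K,\qquad D_Y\leq\Delta+\log\rho^{1-d},\qquad D_Z=-\log|F|,\qquad\Delta\geq-\log\|\nu\|_1,
\]
the last by \eqref{eq:gibbs}. Since $\int_V\nu\lesssim2^{-j}$, Gibbs' inequality conditioned on $V$, followed by \eqref{eq:VW}, gives
\[
s\leq\Delta+H(V)+C\leq\Delta+i+2H(j)+C .
\]
Here $j\geq-\log_2R-C$. Applying \eqref{eq:int} to a translate of $j$, we get $2H(j)\leq(s+\log R)/9+C$. Therefore $8s\leq9\Delta+9i+\log R+C$. Since $d\geq5$, inequality \eqref{eq:lambda} with $\lambda=2$ now gives
\[
(d+8)\ex\leq D_Y+3D_Z+8s-9i+C\leq D_Y+3D_Z+9\Delta+\log R+C .
\]
Inserting the four relations above, we find $K^{d+8}|F|^3\lesssim\rho^{1-d}R\,\|\nu\|_1^{d-2}$. As $\|\nu\|_1\lesssim R$ and $d\geq5$, this implies \eqref{eq:narrow}.

For general $\nu$, partition $\R^d$ into cubes $Q$ of side $R=K\rho$. By \eqref{eq:narrow},
\[
\sum_Q\big|\{A(\nu\one_Q)>3^{-d}K/4\}\big|\lesssim\rho^{-1}K^{-4}\|\nu\|_1 .
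\]
Let $F'$ be the part of $\{A\nu>K\}$ outside these sets. For $z\in F'$, the measure $\nu\,d\sigma_z$ gives mass at most $K/4$ to each ball of radius $R$. So its threefold product gives mass $\gtrsim K^3$ to the triples whose mutual distances are all at least $R$. Integrate over $F'$, and use \eqref{eq:coarea} and Lemma \ref{lem:spheres} with $\theta=0$. Labeling each triple so that $|y-y'|\leq|y-y''|\leq|y'-y''|$, we obtain
\[
K^3|F'|\lesssim\iiint_{R\leq|y-y'|\leq|y-y''|}\frac{\nu(y)\nu(y')\nu(y'')}{|y-y'|\,|y-y''|^2}\,dy''\,dy'\,dy\lesssim\frac{\|\nu\|_1}R .
\]
In the last step we used twice that $\int_{|w-y|\geq\ell}|w-y|^{-2}\nu(w)\,dw\lesssim1/\ell$. Since $R=K\rho$, the lemma follows.
\end{proof}

\subsection*{A weighted bound}
Let $P_jf=\psi_j*f$, $j\geq0$, be a standard inhomogeneous Littlewood--Paley decomposition. The decay of the Fourier transform of the spherical measure gives
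\begin{equation}\label{eq:decay}
\|P_jAf\|_2\lesssim2^{-j(d-1)/2}\|P_jf\|_2 .
\end{equation}
The following summation lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:sum}
Let $2<b<4$ and $0<\eps<1$. Suppose that $G_k\in L^b$ are nonnegative and $\|P_jG_k\|_b\leq2^{-\eps|j-k|}a_k$ for all $j\geq0$ and $k\geq1$. Then $\|\sum_kG_k\|_b^b\lesssim\sum_ka_k^b$.
\end{lemma}

\begin{lemma}\label{lem:weighted}
Let $2<b<4$ and $(d-1)\alpha=\frac12-\frac1b$. If $\nu$ is one-dimensional and $u\geq0$, then
\[
\|A(u\nu^{1-\alpha})\|_b\lesssim\|u\|_{L^b(\nu)} .
\]
\end{lemma}

\begin{proof}
Let $\nu_0$ be the restriction of $\nu$ to $\{\nu\leq1\}$. For $k\geq1$ let $\nu_k$ be its restriction to $\{2^{(k-1)(d-1)}<\nu\leq2^{k(d-1)}\}$. Put $G_k=A(u\nu_k^{1-\alpha})$. Since $\nu_0^{1-\alpha}\leq\nu_0^{1/b}$, we have $\|G_0\|_b\leq\|u\|_{L^b(\nu)}$.

Fix $k\geq1$ and $j\geq0$, put $n=\min(j,k)$, and consider the linear operator $Uv=P_jA(v\nu_k)$. Both hypotheses on $\nu_k$ together give $|\psi_j|*\nu_k\lesssim2^{n(d-1)}$. By \eqref{eq:decay} and the Cauchy--Schwarz inequality,
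\[
\|Uv\|_2\lesssim2^{-(j-n)(d-1)/2}\|v\|_{L^2(\nu_k)} .
\]
For any set $E$, a fixed small multiple of $|\psi_j|*(\one_E\nu_k)$ is one-dimensional and bounded by $2^{n(d-1)}$. Lemma \ref{lem:weak} therefore gives
\[
|\{|U\one_E|>K\}|\lesssim2^nK^{-4}\int_E\nu_k .
\]
By the Marcinkiewicz theorem for restricted weak types, there is an $\eps\in(0,1)$ such that
\[
\|Uv\|_b\lesssim2^{n(\frac12-\frac1b)}2^{-\eps(j-n)}\|v\|_{L^b(\nu_k)} .
\]
Where $\nu_k\neq0$, the function $\nu_k^{-\alpha}$ is comparable to $2^{-k(\frac12-\frac1b)}$. After decreasing $\eps$ we get $\|P_jG_k\|_b\lesssim2^{-\eps|j-k|}\|u\|_{L^b(\nu_k)}$, and Lemma \ref{lem:sum} finishes the proof.
\end{proof}

\subsection*{The edge from $\mathbf b$ to $\mathbf a$}
We use the localization argument of \cite{GK,IPS}, which is valid for all $d\geq2$: \emph{a local estimate with $\gamma\geq0$ and $\alpha+\beta+\gamma\leq1$ implies that $(1/p,1/q)\in\cR_d$.} Indeed, by H\"older's inequality we may assume $\alpha+\beta+\gamma=1$. Summing over unit cubes $Q$, we then have
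\[
\|T(f,g)\|_r^r\lesssim\sum_Q\|f\one_Q\|_p^r\|g\one_{3Q}\|_q^r\lesssim\|f\|_p^r\|g\|_q^r .
\]

\begin{proposition}\label{prop:ba}
The open segment from $\mathbf b$ to $\mathbf a$ lies in $\cR_d$.
\end{proposition}

\begin{proof}
On this segment $b=1/\beta$ and $\alpha$ are as in Lemma \ref{lem:weighted}, and $\gamma=1-\alpha-\beta>0$. By localization and Fatou's lemma we may assume that $f,g\geq0$, that $\|f\|_p=1$, and that $f$ is supported in $[0,1)^d$ and constant on dyadic cubes of side $2^{-N}$.

We choose a weight as in Maurey's factorization theorem \cite{Ma}. Consider the convex hull of the finitely many functions $\one_Q/\ell(Q)$, where $Q\subseteq[0,1)^d$ is dyadic with side $\ell(Q)\geq2^{-N}$. Let $w$ maximize $\int f^p\log w$ over this compact set. Then $w>0$ wherever $f>0$. Differentiating in the direction $\one_Q/\ell(Q)-w$ gives
\[
\int_Qf^p/w\leq\ell(Q).
\]
This persists for smaller dyadic cubes, on which the integrand is constant. So $\nu=f^p/w$, extended by zero, is a bounded multiple of a one-dimensional function.

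Put $w^*(x)=\sup_{|x-y|=1}w(y)$. Since $|Q+S^{d-1}|\lesssim\ell(Q)$, we have $\|w^*\|_1\lesssim1$. Moreover $f=w^\gamma\cdot w^\beta\nu^{1-\alpha}$, so that
\[
T(f,g)\leq(w^*)^\gamma\,T(w^\beta\nu^{1-\alpha},g).
\]
By H\"older's inequality, \eqref{eq:L1}, and Lemma \ref{lem:weighted},
\[
\|T(f,g)\|_r\leq\|w^*\|_1^\gamma\,\|A(w^\beta\nu^{1-\alpha})\|_b\,\|g\|_q\lesssim\Big(\int w\nu\Big)^\beta\|g\|_q=\|g\|_q .\qedhere
\]
\end{proof}

\section{Interpolation}\label{sec:int}

For nonnegative functions and $0<\theta<1$, H\"older's inequality gives
\[
T(f_0^{1-\theta}f_1^\theta,\,g_0^{1-\theta}g_1^\theta)\leq T(f_0,g_0)^{1-\theta}\,T(f_1,g_1)^\theta .
\]
Taking $f_0,f_1$ to be powers of $|f|$ and $g_0,g_1$ to be powers of $|g|$, we see that the triples $(1/p,1/q,1/r)$ for which $T$ is bounded form a convex set. The same is true for local estimates.

Thus $\cR_d$ is convex. It is symmetric and contains $(0,0)$, $(1,0)$, and $(0,1)$. For $d\geq5$, Propositions \ref{prop:cb} and \ref{prop:ba} show that its closure contains $\cP_d$, so $\cR_d$ contains the interior of $\cP_d$. The remaining points of $\cP_d^*$ lie on the coordinate axes or are covered by the two propositions and symmetry, except for $\mathbf c$ when $d=5$. This proves the boundedness assertions in Theorem \ref{thm:main} and Theorem \ref{thm:low}(a).

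For lower dimensions we record a consequence of convexity.

\begin{lemma}\label{lem:closure}
Let $d\geq2$, $\alpha,\beta\in[0,1)$, $\gamma\geq0$, and $\alpha+\beta+\gamma\leq1$. If the local estimate with parameters $(\alpha+\eps,\beta+\eps,\gamma+\eps)$ holds for all small $\eps>0$, then $(1-\alpha,1-\beta)$ lies in the closure of $\cR_d$.
\end{lemma}

\begin{proof}
By \eqref{eq:L1} and the bound $A\colon L^{(d+1)/d}\to L^{d+1}$, the operator $T$ is bounded with parameters $(\frac1{d+1},\frac1{d+1},0)$. Interpolate, giving this estimate the weight $\sqrt\eps$. For small $\eps$ the resulting parameters have sum at most $1$, so localization applies. Now let $\eps\to0$.
\end{proof}

\section{Necessary Conditions}\label{sec:ex}

In both examples $T(f,g)$ is bounded below on a set of fixed measure, so the value of $r$ plays no role. Together with symmetry, the two propositions prove all of the negative assertions in Theorems \ref{thm:main} and \ref{thm:low}.

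\begin{proposition}
Suppose that $T$ is bounded from $L^p\times L^q$ into $L^r$ for some $r>0$. If $d\geq4$, then \eqref{eq:poly} holds and $(1/p,1/q)\neq\mathbf b$. If $d=3$, then the first inequality in \eqref{eq:poly} holds.
\end{proposition}

\begin{proof}
Put $a=2^{-1/2}$ and $\bar z=(z_1,z_2)$. Let $\mathcal C$ be the circle of radius $a$ about the origin in the $e_1e_2$-plane, and let $E$ be its $\rho$-neighborhood, so $|E|\lesssim\rho^{d-1}$. With $y_0=ae_1$ we have
\begin{equation}\label{eq:dist}
\dist(z,\mathcal C)^2=|z-y_0|^2-2a(|\bar z|-z_1).
\end{equation}

Let $d\geq4$, and fix a small constant $c$ and a large constant $C$. For powers $\tau$ of $4$ with $\rho\leq\tau\leq c$, define the disjoint sets
\[
F_\tau=\{z:\ \tau/4\leq|\bar z|<\tau,\ |\dist(z,\mathcal C)-1|\leq C\rho\},\qquad|F_\tau|\lesssim\tau^2\rho .
\]
The points $y_0$, $z_0=ae_3$, and $x_0=\frac12(y_0+z_0)+\sqrt{3/8}\,(e_2+e_4)$ form a unit triangle. The vectors $e_1$, $e_2$, $z_0-y_0$, $z_0-x_0$ are linearly independent, so $z\mapsto\bar z$ is a submersion at $z_0$ on the sphere of third vertices for $x_0,y_0$. Hence, if $(x,y)$ is near $(x_0,y_0)$, $|x-y|=1$, and $z$ is a uniformly chosen third vertex, then $\bar z$ has density $\gtrsim1$ on a fixed neighborhood of the origin.

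Take $x$ near $x_0$ with $|x-y_0|=1$. The points $y$ with $|y-y_0|<\rho$ lie in $E$ and have $\sigma_x$-measure $\gtrsim\rho^{d-1}$. For each of them, the event
\[
\tau/4\leq z_1\leq\tau/2,\qquad|z_2|\leq(\rho\tau)^{1/2}/2
\]
has probability $\gtrsim\tau^{3/2}\rho^{1/2}$. On this event $|\bar z|-z_1\leq\rho$, so $z\in F_\tau$ by \eqref{eq:dist}. Thus
\[
T(\one_E,\one_{F_\tau})(x)\gtrsim\rho^{d-\frac12}\tau^{\frac32}.
\]
The left side is invariant under rotations of the $e_1e_2$-plane. Since $x_0\cdot e_2\neq0$, the rotated copies of our points $x$ fill a fixed open set. Testing the assumed bound on $\one_E$ and $\sum_\tau c_\tau\one_{F_\tau}$, and optimizing over $c_\tau\geq0$, we get
\[
\rho^{(d-1)\alpha+\beta-\frac12}\,\big\|(\tau^{2\beta-\frac12})_\tau\big\|_{\ell^{1/\beta}}\lesssim1 .
\]
Let $\rho\to0$. The largest $\tau$ gives $(d-1)\alpha+\beta\geq\frac12$, and the smallest gives $(d-1)\alpha+3\beta\geq1$. These are the inequalities \eqref{eq:poly}. At $\mathbf b$ the left side is comparable to $(\log\frac1\rho)^{1/4}$, which is unbounded.

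For $d=3$ use $F=\{z:|\dist(z,\mathcal C)-1|\leq C\rho\}$, which has measure $O(\rho)$, with $z_0=y_0+e_3$ and $x_0=y_0+\frac12e_3+\sqrt{3/8}\,(e_1+e_2)$. Now $z_2$ is a coordinate near $z_0$ on the circle of third vertices, and there $|z_2|\leq\rho^{1/2}$ implies $z\in F$. So $T(\one_E,\one_F)\gtrsim\rho^{5/2}$ on a fixed open set, which gives $2/p+1/q\leq5/2$.
\end{proof}

\begin{proposition}
If $d\geq2$, $q<\infty$, and $r>0$, then $T$ is not bounded from $L^1\times L^q$ into $L^r$.
\end{proposition}

\begin{proof}
Fix a small $c>0$, and then a much smaller $\eta>0$. For large $N$ and $-N\leq n\leq N$ put
\[
\Omega_n=\Big\{\omega\in S^{d-1}:\Big|\omega\cdot\Big(e_1+\frac{cn}Ne_2\Big)\Big|\leq\frac cN\Big\}.
\]
These sets cover $\Omega=\{\omega\in S^{d-1}:|\omega_1|\leq c\,\omega_2\}$, which is a neighborhood of $e_2$. On $[-\eta,\eta]$ define
\[
\phi_{-N}(a)=-ca,\qquad\phi_n(a)=\phi_{n-1}(a)+\frac cN\,\ell_n\{a/\ell_n\},
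\]
where $\{\cdot\}$ is the fractional part and the numbers $0<\ell_n\leq\eta/2$ will be chosen successively. Then $|\phi_n|\leq2c\eta$, and $\phi_n$ has slope $cn/N$ apart from finitely many jumps of total size at most $6c\eta$. Let $\Gamma_n$ be its graph in the $e_1e_2$-plane, and put $\Gamma=\Gamma_N$.

The map $(a,\omega)\mapsto ae_1+\phi_n(a)e_2+\omega$ has Jacobian $|\omega\cdot(e_1+\frac{cn}Ne_2)|$, and $\Omega_n$ has measure $O(1/N)$. So the compact set $\overline{\Gamma_n}+\Omega_n$ lies in an open set of measure $O(N^{-2})$. If $\ell_{n+1},\ell_{n+2},\dots$ are small enough, this open set also contains $\overline\Gamma+\Omega_n$. Taking the union over $n$, we obtain an open set $G\supseteq\overline\Gamma+\Omega$ with $|G|\lesssim1/N$.

Let $B$ be the ball of radius $\eta/4$ about $\frac{\sqrt3}2e_1+\frac12e_2$. For $x\in B$, the two ends of $\Gamma$ lie on opposite sides of the unit sphere about $x$. That sphere therefore meets $\Gamma$ or one of the vertical segments that fill its jumps. The second alternative holds on a subset of $B$ of measure at most $C_dc\eta^d\leq|B|/2$. Thus $B'=B\cap(\Gamma+S^{d-1})$ has measure at least $|B|/2$. Let $\lambda$ be the image of $da$ on $\Gamma$. The Jacobian above is bounded, so the area formula gives $\lambda*\sigma_0\gtrsim\one_{B'}\,dx$.

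Put $f=\lambda*\zeta$, where $\zeta$ is a probability density on a ball about the origin. Take this ball so small that $\operatorname{supp}f+\Omega\subseteq G$ and that $\one_{B'}*\zeta\geq1/2$ on at least half of $B'$. If $x\in B$, $y\in\operatorname{supp}f$, and $|x-y|=1$, then $(x-y)\cdot e_2=\frac12+O(\eta)$. Hence a uniformly chosen third vertex lies in $y+\Omega\subseteq G$ with probability $\gtrsim1$. It follows that
\[
T(f,\one_G)\gtrsim Af\gtrsim\one_{B'}*\zeta\qquad\text{on }B,
\]
with constants independent of $N$. So $\|T(f,\one_G)\|_r\gtrsim1$, while $\|f\|_1\|\one_G\|_q\lesssim N^{-1/q}$.
\end{proof}

\section{Lower Dimensions}\label{sec:low}

It remains to prove the boundedness assertions in Theorem \ref{thm:low}(b)--(d). By convexity and symmetry it is enough to show that the closure of $\cR_d$ contains $(1,\frac12)$ and $\mathbf b$ for $d=4$, $(1,\frac12)$ and $(\frac67,\frac57)$ for $d=3$, and $(1,1)$ for $d=2$.

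\subsection*{Dimensions three and four}
Consider admissible triangles in $[-1,2]^d$. Then $D_X,D_Y,D_Z\geq-d\log3$. Put $L=D_X+D_Y+D_Z+C_0$, with the constant $C_0$ chosen so that $L\geq1$. By Lemmas \ref{lem:dual} and \ref{lem:closure}, it suffices to bound $\ex$ up to an error $O(\eta L)+C_\eta$ for every small $\eta>0$, where the constant in $O(\cdot)$ does not depend on $\eta$. We write $\preceq$ for an inequality with such an error. We may assume $\ex\geq0$, since otherwise the required bounds are trivial. Then $s+t\lesssim L$ by \eqref{E1} and \eqref{E2}.

From \eqref{E2} and \eqref{X1} we get $2\ex\preceq D_Z+D_X$, which gives the point $(1,\frac12)$. For $d=3$, add \eqref{E2} with $\theta=1-\eta$ to \eqref{E4}, and then use \eqref{X2} once and \eqref{X1} twice:
\[
7\ex\preceq D_Y+2D_Z+3s+t-4i-2m\preceq D_Y+2D_Z+3D_X .
\]
This gives the point $(\frac67,\frac57)$.

Now let $d=4$. To reach $\mathbf b=(\frac{11}{12},\frac34)$ we prove
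\begin{equation}\label{eq:d4}
12\ex\preceq D_Y+3D_Z+8D_X .
\end{equation}
We begin with an entropy form of Wolff's two-ends reduction \cite{Wo}. Let $\Theta$ be a discrete random variable of finite entropy, coupled with the triangle. The conditional laws given $\Theta$ are admissible, and a subscript $\Theta$ will denote the mean of a quantity over these laws. Conditioning lowers each of $h(X)$, $h(Y)$, $h(Z)$, $h(Y,Z)$ by an amount between $0$ and $H(\Theta)$. So \eqref{E1} and \eqref{E2} give $s_\Theta+t_\Theta\lesssim L+H(\Theta)$. For small $\eta$, the supremum of $\eta s_\Theta-H(\Theta)$ over all such $\Theta$ is therefore finite and nonnegative. Fix a $\Theta$ that comes within $\eta$ of it. Then $H(\Theta)\lesssim\eta L$, so conditioning on $\Theta$ changes $\ex,D_X,D_Y,D_Z$ only by $O(\eta L)$.

Construct $Y'$, $Z'$, $k$, and $W$ as in Section \ref{sec:ent}, conditionally on $\Theta$. Put $\Xi=(\Theta,W)$ and $n=H(W\mid\Theta)$. By \eqref{eq:int}, $H(k)\leq\eta^2L+C_\eta$. The law of $Y$ given $(Z,\Theta,W)$ equals its law given $(Z,\Theta,k)$. Hence the choice of $\Theta$ gives
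\[
s_\Xi=s_{(\Theta,k)}\leq s_\Theta+H(k)/\eta+1\preceq s_\Theta .
\]
We also have $(D_X)_\Xi\preceq D_X+n$ and $(D_Z)_\Xi\preceq D_Z+n$. By \eqref{eq:VW},
\[
\ex_\Xi=\ex_\Theta+I(W;Y\mid\Theta)-I(W;Y\mid Z,\Theta)\geq\ex_\Theta+n-H(W\mid Y,\Theta)-H(k)\succeq\ex+n-m_\Theta .
\]
Given $\Xi$, the point $Z$ lies in a cube of side $2^{-k}$. The second form of \eqref{X1} thus gives $s_\Xi-i_\Xi\preceq D_X+n-t_\Theta$. Insert these bounds in \eqref{E3} conditioned on $\Xi$, which reads $3\ex_\Xi\leq(D_Z)_\Xi+s_\Xi+2(s_\Xi-i_\Xi)+C$. The terms containing $n$ cancel, and we are left with
\[
3\ex\preceq D_Z+2D_X+s_\Theta-2t_\Theta+3m_\Theta .
\]
Adding \eqref{E3} and \eqref{E4}, both conditioned on $\Theta$, we obtain
\[
12\ex\preceq D_Y+3D_Z+2D_X+6(s_\Theta-i_\Theta).
\]
Now \eqref{X1} gives \eqref{eq:d4}.

\subsection*{Dimension two}
Here and in the appendix, $\chi\geq0$ is a Schwartz function with $\chi\geq1$ on $B(0,10d)$ and with $\widehat\chi$ supported in a small ball about the origin. We put $\chi_j=2^{jd}\chi(2^j\cdot)$, so that $\chi_j*P_lf=0$ for $l>j$.

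Let $d=2$. We show that for $E,F\subseteq[-1,2)^2$ and every $\eps>0$,
\begin{equation}\label{eq:d2}
\|T(\one_E,\one_F)\|_{1/2}\lesssim(|E||F|)^{1-\eps}.
\end{equation}
This suffices. Indeed, if $p>1$ and $f$ is supported in $[-1,2)^2$ with $\|f\|_p=1$, then $|f|\leq\sum_{k\geq0}2^k\one_{E_k}$ with $|E_k|\lesssim2^{-kp}$. Since $\|\cdot\|_{1/2}^{1/2}$ is subadditive, \eqref{eq:d2} gives the local $L^p\times L^p\to L^{1/2}$ estimate, and Lemma \ref{lem:closure} applies with $(\alpha,\beta,\gamma)=(0,0,1)$.

We may assume $0<\delta:=|E||F|<1/2$. Fix a large integer $N$, and let $J=nN$ be the least multiple of $N$ with $2^{-J}\leq\delta$. The symbols $\lessapprox$ and $\approx$ will allow factors $C_N\delta^{-C/N}$. Remove from $E$ every dyadic square of side $2^{-J}$ in which $E$ has measure less than $2^{-3J}$, and do the same for $F$. The removed parts have measure $O(\delta)$, so they contribute $O(\delta)$ to \eqref{eq:d2} by \eqref{eq:L1} and H\"older's inequality.

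For $l=N,N-1,\dots,0$ in turn, split each current piece of $E$ by sorting the dyadic squares of side $2^{-ln}$ according to the dyadic size of the measure of the piece inside them. Each step keeps the squares of the earlier steps intact. This produces $O(J)^{N+1}\lessapprox1$ pieces $E'$ with the following property. If $0\leq j\leq J$ and $E'$ meets $N_j(E')$ dyadic squares of side $2^{-j}$, then $|E'\cap Q|\approx|E'|/N_j(E')$ for each of these squares $Q$. Split $F$ in the same way. It is enough to prove $\|T(\one_{E'},\one_{F'})\|_{1/2}\lessapprox\delta$ for each pair of pieces.

Put $\kappa=|E'||F'|\leq\delta$, $N_j=N_j(E')N_j(F')$, and
\[
B=\max_{0\leq j\leq J}2^{3j/2}N_j^{-1/2}\gtrsim1 .
\]
For $j\leq J$ we have $\|P_j\one_{E'}\|_2^2\lesssim2^{2j}\sum_Q|E'\cap Q|^2\lessapprox2^{2j}|E'|^2/N_j(E')$. The same holds for $F'$, and for a slightly wider frequency projection. Hence \eqref{eq:decay} gives
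\[
|\langle P_jA\one_{E'},\one_{F'}\rangle|\lessapprox\kappa B\quad(j\leq J),\qquad\quad|\langle P_jA\one_{E'},\one_{F'}\rangle|\lesssim2^{-j/2}\kappa^{1/2}\quad(j>J).
\]
Summing in $j$ and using \eqref{eq:L1}, we get $\|T(\one_{E'},\one_{F'})\|_1\lessapprox\delta B$.

Let $j$ attain the maximum that defines $B$. The same estimate, summed over the frequencies up to $2^j$, gives $\langle\chi_j*A\one_{E'},\one_{F'}\rangle\lessapprox\kappa B$. Let $\mathcal N$ be the number of pairs of dyadic squares of side $2^{-j}$ that contain points $y\in E'$ and $z\in F'$ with $|y-z|=1$. Each pair contributes $\gtrapprox2^j\kappa/N_j$ to this inner product, so $\mathcal N\lessapprox2^{-j}N_jB$. By \eqref{eq:shell}, $T(\one_{E'},\one_{F'})$ vanishes outside a set $S$ with
\[
|S|\lesssim2^{-2j}\mathcal N\lessapprox2^{-3j}N_jB=1/B .
\]
Therefore $\|T(\one_{E'},\one_{F'})\|_{1/2}\leq|S|\,\|T(\one_{E'},\one_{F'})\|_1\lessapprox\delta$. Taking $N$ large proves \eqref{eq:d2} and completes the proof of Theorem \ref{thm:low}.

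\appendix

\section{Derivation of the bound in Lemma \ref{lem:sum}}\label{app}

Summing the hypothesis in $j$ gives $\|G_k\|_b\lesssim a_k$. Let $k\leq l$ and $n=\lfloor(k+l)/2\rfloor$, and let $\mathsf E_n$ denote averaging over the dyadic cubes of side $2^{-n}$. By the Poincar\'e and Bernstein inequalities,
\[
\|G_k-\mathsf E_nG_k\|_b\lesssim\sum_j\min(1,2^{j-n})\|P_jG_k\|_b\lesssim2^{-\eps(n-k)}a_k .
\]
Since $G_l\geq0$, we have $0\leq\mathsf E_nG_l\leq\chi_n*G_l$, and so
\[
\|\mathsf E_nG_l\|_b\lesssim\sum_{j\leq n}\|P_jG_l\|_b\lesssim2^{-\eps(l-n)}a_l .
\]
Now $\int(\mathsf E_nG_k)^{b-1}G_l=\int(\mathsf E_nG_k)^{b-1}\mathsf E_nG_l$, and
\[
|G_k^{b-1}-(\mathsf E_nG_k)^{b-1}|\lesssim|G_k-\mathsf E_nG_k|\,(G_k+\mathsf E_nG_k)^{b-2}.
\]
H\"older's inequality therefore gives
\[
\int G_k^{b-1}G_l\lesssim2^{-\eps(l-k)/2}a_k^{b-1}a_l .
\]
As $b<4$, we have $(\sum G_k)^b\leq(\sum G_k^{b/4})^4$. Expanding the fourth power and applying H\"older's inequality once more,
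\begin{align*}
\Big\|\sum_kG_k\Big\|_b^b&\lesssim\sum_{k_1\leq k_2\leq k_3\leq k_4}\Big(\int G_{k_1}^{b-1}G_{k_4}\int G_{k_1}G_{k_4}^{b-1}\int G_{k_2}^b\int G_{k_3}^b\Big)^{1/4}\\
&\lesssim\sum_{k_1\leq k_2\leq k_3\leq k_4}2^{-\eps(k_4-k_1)/8}\big(a_{k_1}^b+a_{k_2}^b+a_{k_3}^b+a_{k_4}^b\big)\lesssim\sum_ka_k^b .
\end{align*}

\begin{thebibliography}{99}

\bibitem{BCSS} A. Bhojak, S. S. Choudhary, S. Shrivastava, and K. Shuin, \emph{Sharp endpoint $L^p$-estimates for bilinear spherical maximal functions}, arXiv:2310.00425.

\bibitem{CC} E. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. 19 (2009).

\bibitem{CDK} A. Chang, G. Dosidis, and J. Kim, \emph{Nikodym sets and maximal functions associated with spheres}, arXiv:2210.08320.

\bibitem{Ch} M. Christ, \emph{Quasiextremals for a Radon-like transform}, arXiv:1106.0722.

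\bibitem{CLM} B. Cook, N. Lyall, and \'A. Magyar, \emph{Multilinear maximal operators associated to simplices}, J. Lond. Math. Soc. 104 (2021).

\bibitem{Er} P. Erd\H{o}s, \emph{On sets of distances of $n$ points in Euclidean space}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 5 (1960).

\bibitem{Fa} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. 53 (1986).

\bibitem{GK} L. Grafakos and N. Kalton, \emph{Some remarks on multilinear maps and interpolation}, Math. Ann. 319 (2001).

\bibitem{GI} A. Greenleaf and A. Iosevich, \emph{On triangles determined by subsets of the Euclidean plane, the associated bilinear operators and applications to discrete geometry}, Anal. PDE 5 (2012).

\bibitem{GIKL} A. Greenleaf, A. Iosevich, B. Krause, and A. Liu, \emph{Bilinear generalized Radon transforms in the plane}, arXiv:1704.00861.

\bibitem{HRSV} D. Hammer, A. Romashchenko, A. Shen, and N. Vereshchagin, \emph{Inequalities for Shannon entropy and Kolmogorov complexity}, J. Comput. System Sci. 60 (2000).

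\bibitem{IPP} A. Iosevich, E. A. Palsson, and M.-Q. Pham, \emph{Asymmetric $L^p$-improving and maximal estimates for the triangle averaging operator}, arXiv:2610.42061.

\bibitem{IPS} A. Iosevich, E. A. Palsson, and S. R. Sovine, \emph{Simplex averaging operators: quasi-Banach and $L^p$-improving bounds in lower dimensions}, J. Geom. Anal. 32 (2022); arXiv:2109.09017.

\bibitem{IPQSX} A. Iosevich, T. Pham, N. D. Quan, S. Senger, and B. Xue, \emph{Frostman random variables, entropy inequalities, and applications}, arXiv:2611.38057.

\bibitem{Lit} W. Littman, \emph{$L^p$--$L^q$-estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. 23 (1973).

\bibitem{Ma} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem{OS} D. M. Oberlin and E. M. Stein, \emph{Mapping properties of the Radon transform}, Indiana Univ. Math. J. 31 (1982).

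\bibitem{PS} E. A. Palsson and S. R. Sovine, \emph{The triangle averaging operator}, arXiv preprint (2019); J. Funct. Anal. 279 (2020), 108671.

\bibitem{St} B. Stovall, \emph{Quasi-extremals for convolution with surface measure on the sphere}, arXiv:1710.08304.

\bibitem{Str} R. S. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. 148 (1970).

\bibitem{Sz} B. Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738.

\bibitem{Wo} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana 11 (1995).

\end{thebibliography}

\end{document}
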